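\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,tabularx}
\usepackage[hmargin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\rulebox}[3]{\par\smallskip\noindent\fbox{\begin{tabularx}{0.97\textwidth}{lX}
{\bf Rule #1:} & #2\\ Action: & #3\end{tabularx}}\par\smallskip}

\title{Max-Cut Above the Edwards-Erd\H{o}s Bound:\\ A Faster Algorithm and the Optimal Kernel Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connected graph with $m$ edges, positive integer weights summing to $w$, and a minimum spanning tree of weight $\tau$ has a cut of weight at least $w/2+\tau/4$. For unit weights this is the Edwards-Erd\H{o}s bound. We decide whether there is a cut of weight at least
\[
\frac w2+\frac\tau4+\frac k4
\]
in time $2^k k^{O(1)}+O(m)$. The previous algorithms depend on $k$ as $8^k$, even for unit weights.

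We also give a kernel with $O(k)$ vertices and weights polynomial in $k$. This proves a conjecture of Crowston, Jones and Mnich.

For unit weights the kernel can be stored in $O(k^{4/3}\log^2k)$ bits, and the exponent $4/3$ is optimal unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$.
\end{abstract}

\section{Introduction}

The {\sc Max-Cut} problem asks for a bipartition of the vertices of a graph that is crossed by as many edges as possible. It is $\mathsf{NP}$-hard, yet large cuts always exist. Edwards~\cite{Edwards} proved that a connected graph with $n$ vertices and $m$ edges has a cut of size at least
\begin{equation}\label{eq:ee}
m/2+(n-1)/4 ,
\end{equation}
the \emph{Edwards-Erd\H{o}s bound}. Poljak and Turz\'ik~\cite{PT} extended it to graphs with positive edge weights. If $w(G)$ is the total weight and $\tau(G)$ is the weight of a minimum spanning tree, then some cut has weight at least
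\begin{equation}\label{eq:pt}
w(G)/2+\tau(G)/4 .
\end{equation}
Odd cliques attain both bounds. Our question is: \emph{how much time, and how much information about the graph, does it take to decide whether these bounds can be exceeded by $k/4$?}

Crowston, Jones and Mnich~\cite{CJM} showed that the problem above~\eqref{eq:ee} is fixed-parameter tractable. Their algorithm takes time $8^k\cdot O(n^4)$, and they gave a kernel with $O(k^5)$ vertices. Crowston, Gutin, Jones and Muciaccia~\cite{CGJM} reduced the kernel to $O(k^3)$ vertices. Etscheid and Mnich~\cite{EM} reduced it to $O(k)$ vertices, and so to $O(k^2)$ bits, and decided the problem in time $8^k\cdot O(m)$.

For weighted graphs, Crowston, Jones and Mnich conjectured both fixed-parameter tractability and a polynomial kernel. Lill, Petrova and Weber~\cite{LPW} proved the first half for integer weights, even above~\eqref{eq:pt}; their algorithm again tries $8^k$ colorings. The second half remained open. Khargeliia and Sagunov~\cite[Open Question~5]{KS} recently asked whether any relevant weighted problem has a polynomial kernel above the Poljak-Turz\'ik bound.

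\subsection{Main Results}

Our first result lowers the base of the exponential from $8$ to $2$.

\begin{theorem}\label{thm:algorithm}
Given a connected graph $G$ with $n$ vertices, $m$ edges and positive integer weights, and $k\in\mathbb N$, one can decide in time $2^kk^{O(1)}+O(m)$ whether $G$ has a cut of weight at least $w(G)/2+\tau(G)/4+k/4$. If such a cut exists, it can be found in time $2^kn^{O(1)}$.
\end{theorem}

For a cut of size $m/2+(n-1)/4+K$, the exponential factor thus drops from $2^{12K}$ to $2^{4K}$.

A \emph{compression} is a polynomial-time map from instances to equivalent instances of some fixed language. It is a \emph{kernelization} if that language is the problem itself. Our second result limits all compressions.

\begin{theorem}\label{thm:lower}
Let $\varepsilon>0$. Unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$, the problem of Theorem~\ref{thm:algorithm} has no compression to $O(k^{4/3-\varepsilon})$ bits, even for unweighted graphs.
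\end{theorem}

Our third result supplies the conjectured kernel and matches this exponent.

\begin{theorem}\label{thm:kernel}
In time $O(m)+k^{O(1)}$, an instance $(G,k)$ of the problem of Theorem~\ref{thm:algorithm} can be reduced to an equivalent instance $(G',k')$, where $k'\le k$ and $G'$ has $O(k)$ vertices and weights $O(k^4)$. If $G$ is unweighted then so is $G'$, and $(G',k')$ can be output as a string of $O(k^{4/3}\log^2k)$ bits that can be decoded in polynomial time.
\end{theorem}

All our algorithms are deterministic. We do not know whether the base $2$ is optimal.

\subsection{Our Techniques and Related Work}

The algorithms of~\cite{CJM,EM,LPW} delete $3k$ vertices to obtain a graph whose blocks are cliques, and then guess the colors of the deleted vertices. Deleting $k$ vertices is not enough. The join of $K_2$ and $C_5$ has $16$ edges and maximum cut $10$, which exceeds~\eqref{eq:ee} by $2/4$, but it needs three deletions. Linking many copies by triangles preserves this ratio.

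We instead delete one vertex from every block in each round, as in the block elimination distance of Diner et al.~\cite{DGST}, and show that $k+O(\log n)$ rounds suffice. To do so we keep track of the influence that colored vertices have on the remaining ones. This influence pays for each further deletion, and the main work is to stop it from vanishing on the largest block. Iterative compression~\cite{RSV} and the dynamic program of~\cite{CJM} turn the argument into an algorithm.

Theorem~\ref{thm:lower} uses the method of Dell and van Melkebeek~\cite{DvM}, in the form given in~\cite{BJK}. We arrange $t$ instances in a matrix with pseudorandom signs, so that the parameter is only about $t^{3/4}$.

The reduction rules for Theorem~\ref{thm:kernel} are weighted variants of rules in~\cite{CJM}; see~\cite{FHL} for related rules. Their analysis builds on the depth-first search proof of~\eqref{eq:pt} by Gutin and Yeo~\cite{GY}. The encoding combines an inequality of Charikar and Wirth~\cite{CW} with the perceptron argument~\cite{Novikoff}.

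\section{Preliminaries}

Graphs are simple and have positive integer weights. We put $w(uv)=0$ for non-edges, write $w_v$ for the vector $(w(uv))_u$, and write $|G|$ for the number of vertices. We work on a word RAM in which a weight fits into a word.

A \emph{coloring} is a vector $x\in\{\pm1\}^{V(G)}$, and a \emph{field} is a vector $h\in\mathbb Z^{V(G)}$. Put $\|h\|=\max_v|h_v|$ and
\[
f_h(x)=-\sum_{uv\in E(G)}w(uv)x_ux_v+\sum_v h_vx_v,\qquad F(G,h)=\max_x f_h(x).
\]
We omit $h$ when it is zero. All values of $f_h$ have the same parity. Reversing colors shows that $F(G,h)\ge F(G)\ge F(G-v)$.

Let $\tau(G)$ be the weight of a minimum spanning forest. The \emph{excess} of a coloring $x$ is $2f(x)-\tau(G)$, and the largest excess is
\[
\kappa(G)=2F(G)-\tau(G).
\]
The cut defined by $x$ has weight $(w(G)+f(x))/2$. So~\eqref{eq:pt} says that $\kappa(G)\ge0$, and our problem is the following.

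\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
{\sc Max-Cut} above Poljak-Turz\'ik

\emph{Instance}: A connected weighted graph $G$ and $k\in\mathbb N$.

\emph{Parameter}: $k$.

\emph{Question}: Is $\kappa(G)\ge k$?
\end{minipage}}
\end{center}

A \emph{block} is a maximal connected subgraph that has no cut-vertex of its own. Each of $F(G)$, $\tau(G)$ and $\kappa(G)$ is additive over blocks. A vertex is \emph{private} if it lies in only one block. A \emph{leaf-block} has at most one vertex that is not private. If $B$ is a block with $|B|\ge2$ and $v\in B$, then
\begin{equation}\label{eq:leaf}
\text{every leaf-block of $B-v$ contains a neighbor of $v$ that is private in $B-v$.}
\end{equation}

A graph is \emph{uniform} if all its edges have the same weight. On a uniform clique of weight $c$ and order $n$ we have $f(x)=\frac c2\bigl(n-(\sum_v x_v)^2\bigr)$. Hence $\kappa=0$ if $n$ is odd, and $\kappa=c$ if $n$ is even.

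\section{Fixed-Parameter Algorithm for Max-Cut above the Poljak-Turz\'ik Bound}

This section proves Theorem~\ref{thm:algorithm}. A \emph{scheme of depth at most $t$} for $G$ specifies, for each block $B$ that is not a uniform clique, a vertex $v\in B$ and a scheme of depth at most $t-1$ for $B-v$. Depth $0$ means that every block is a uniform clique.

Every block of an induced subgraph lies in a block of $G$. A scheme for $G$ therefore restricts to each induced subgraph without increasing the depth. Also, a scheme of depth $t$ for $G-v$ gives one of depth at most $t+1$ for $G$.

An \emph{oracle for $G$} returns $F(G',h)$ for any induced subgraph $G'$ and any field $h$. The key lemma is the following.

\begin{lemma}\label{lem:scheme}
With an oracle for $G$, one can compute in polynomial time a scheme for $G$ of depth at most $\kappa(G)+O(\log n)$.
\end{lemma}

Lemmas~\ref{lem:split} and~\ref{lem:move} reduce its proof to unweighted graphs, which are treated in Lemmas~\ref{lem:big} and~\ref{lem:unweighted}. Lemma~\ref{lem:dp} then shows that a scheme in turn provides an oracle.

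\begin{lemma}\label{lem:split}
Let $C$ be a connected graph with blocks $B_i$, and let $g$ be a field on $C$. There are fields $g_i$ on $B_i$ with $g=\sum_ig_i$ and $F(C,g)=\sum_iF(B_i,g_i)$. With an oracle they can be found in polynomial time.
\end{lemma}
\begin{proof}
Let $B_1$ be a leaf-block with cut-vertex $a$. Let $m_\pm$ be the maximum of $f_g$ on $B_1$ subject to $x_a=\pm1$; the oracle yields these values if we put a large field on $a$. The number $\eta=(m_+-m_-)/2$ is an integer.

Let $g_1$ be the restriction of $g$ to $B_1$, lowered by $\eta$ at $a$. Under $g_1$, both colors of $a$ attain $F(B_1,g_1)$. Hence $F(C,g)=F(B_1,g_1)+F(C',g-g_1)$, where $C'$ is the union of the other blocks. Continue with $C'$.
\end{proof}

Note that $g_i$ agrees with $g$ at the private vertices of $B_i$.

Let $B$ be a block with $|B|\ge2$, carrying a field $h$. The \emph{move} $(v,\epsilon)$ gives $v$ the color $\epsilon$ and deletes it. This leaves the field $g=h-\epsilon w_v$ on $B-v$, which we split into fields $g_i$ on the blocks $B_i$ of $B-v$ by Lemma~\ref{lem:split}. If $\mu_v$ is the least weight at $v$ in $B$, then
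\begin{equation}\label{eq:basic}
F(B,h)\ge\epsilon h_v+\sum_iF(B_i,g_i),\qquad \tau(B)\le\mu_v+\sum_i\tau(B_i).
\end{equation}
Define $\lambda(B,h)=2F(B,h)-\tau(B)-\|h\|$, so that $\lambda(B,0)=\kappa(B)$. By~\eqref{eq:basic},
\begin{equation}\label{eq:gain}
\lambda(B,h)\ge\sigma+\sum_i\lambda(B_i,g_i),\qquad\text{where}\quad \sigma=2\epsilon h_v-\|h\|-\mu_v+\sum_i\|g_i\|.
\end{equation}
We call $\sigma$ the \emph{gain} of the move. The move is \emph{greedy} if $\epsilon h_v=\|h\|$.

\begin{lemma}\label{lem:move}
Every greedy move has $\sigma\ge0$. Unless $B$ is uniform and $h$ is constant, some greedy move has $\sigma\ge1$. Moreover, $\lambda(B,h)\ge0$, and the weights of adjacent edges of $B$ differ by at most $\kappa(B)$.
\end{lemma}
\begin{proof}
Let $H=\|h\|$. For a greedy move $(v,\epsilon)$ and any neighbor $u$ of $v$,
\begin{equation}\label{eq:greedy}
\sigma\ge H-\mu_v+|g_u|\ge(H-\epsilon h_u)+(w(uv)-\mu_v)\ge0.
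\end{equation}
If $\sigma=0$, then all edges at $v$ have the same weight. Also, every neighbor $u$ has $h_u=h_v$, so $(u,\epsilon)$ is greedy too. If this happens for all greedy moves, then by connectivity $B$ is uniform and $h$ is constant.

On a single vertex $\lambda=\|h\|\ge0$, so $\lambda\ge0$ in general by induction and~\eqref{eq:gain}. The last claim follows from~\eqref{eq:gain} and~\eqref{eq:greedy} with $h=0$.
\end{proof}

We turn to unweighted blocks, for which we use a different potential. Put
\[
\rho(B,h)=\begin{cases}2F(B,h)-|B|&\text{if }h\ne0,\\ 2F(B)-|B|+1=\kappa(B)&\text{if }h=0.\end{cases}
\]
Then $\rho\ge\lambda\ge0$. Suppose that a move $(v,\epsilon)$ produces $p$ nonzero fields, and let $D$ be any block of $B-v$, with field $\eta$. Since $\sum_i(|B_i|-1)=|B|-2$, inequality~\eqref{eq:basic} gives
\begin{equation}\label{eq:rho}
\rho(B,h)\ge\rho(D,\eta)+\begin{cases}p-1&\text{if }h=0,\\ p&\text{if }\epsilon h_v>0.\end{cases}
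\end{equation}
Let $\pi(B,h)=\rho(B,h)+1$ if $h=0$ and $B$ is $3$-connected, and let $\pi(B,h)=\rho(B,h)$ otherwise.

Fix $N\ge6$, and call a block \emph{big} if it has more than $N/2+1$ vertices. A graph with at most $N$ vertices has at most one big block.

\begin{lemma}\label{lem:big}
Let $B$ be a big unweighted block with at most $N$ vertices that is not a clique, and let $h$ be a field on $B$. With an oracle, one can find in polynomial time a vertex $v$ for which one of the following holds:
\begin{enumerate}
\item[(a)] $B-v$ has no big block;
\item[(b)] the big block of $B-v$ becomes a clique after deleting at most two vertices;
\item[(c)] the big block $D$ of $B-v$ has a field $\eta$, which is also found, with $\pi(D,\eta)\le\pi(B,h)-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $B-v$ has a big block for every $v$.

\smallskip\noindent{\bf Case 1: $h=0$ and $B$ is $3$-connected.}
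Any move leaves a single block with a nonzero field, and~\eqref{eq:rho} gives~(c).

\smallskip\noindent{\bf Case 2: $h=0$ and $B$ is not $3$-connected.}
Among the vertices $v$ for which $B-v$ has a cut-vertex, choose one whose big block $D$ is smallest. Make the move $(v,1)$, and let $\eta$ be the field on $D$. By~\eqref{eq:leaf}, every leaf-block gets a nonzero field, so $p\ge2$. If $\eta\ne0$ or $p\ge3$, then (c) holds.

Otherwise $D$ is not a leaf-block, and there are exactly two leaf-blocks. So $D$ contains exactly two cut-vertices $a,b$ of $B-v$. As $\eta=0$, the vertex $v$ has no neighbor in $D-\{a,b\}$. Hence $b$ separates $D-\{a,b\}$ from the rest of $B-a$. The rest is too small to contain a big block, so the big block of $B-a$ lies in $D-a$. This contradicts the choice of $v$.

\smallskip\noindent{\bf Case 3: $h\ne0$.}
For $h_u\ne0$, the \emph{move at $u$} will mean $(u,\operatorname{sgn}h_u)$. We use the following observation twice.
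\begin{equation}\label{eq:star}
\parbox{0.8\textwidth}{If $h$ is nonzero on a connected non-complete graph $C$, then for some $u\in C$ with $h_u\ne0$, the field $h-\operatorname{sgn}(h_u)w_u$ is nonzero on $C-u$.}\tag{$\star$}
\end{equation}
Indeed, otherwise the support of $h$ in $C$ is the closed neighborhood of each of its vertices, and so it is a complete component of $C$.

Apply~\eqref{eq:star} to $B$ to get a move $(v,\epsilon)$ with $\epsilon h_v>0$ and $p\ge1$. Let $D$ be the big block of $B-v$, and let $\eta$ be its field. By~\eqref{eq:rho}, (c) holds unless $\eta=0$, $p=1$ and $D$ is $3$-connected. Assume all three. Then there is a block $L\ne D$ of $B-v$ such that $h=\epsilon w_v$ at all vertices of $B-v$ outside $L$. Let $Z\neq\emptyset$ be the set of cut-vertices of $B-v$ in $D$. A branch of $B-v$ hangs from each vertex of $Z$, and each branch contains a leaf-block.

For any $u\in B$, the graph $D-u$ is $2$-connected. The block of $B-u$ that contains it is the big one, since every other block has at most $N-|D|+1$ vertices. Thus, by~\eqref{eq:rho}, the move at a vertex $u$ gives (c) if it leaves a nonzero field at a vertex $z$ of this block and $B-\{u,z\}$ is connected.

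\emph{Suppose that $|Z|\ge3$.} Take leaf-blocks $L_1,L_2,L_3$ in three different branches, with $L_1,L_2\ne L$. Let $u_i\in L_i$ be a private neighbor of $v$. Then $h$ is nonzero at $u_1$ and $u_2$, and these vertices are not adjacent. So the move at $u_1$ leaves a nonzero field at $u_2$. In $B-u_1$, a path through $u_2,v,u_3$ joins two vertices of $Z$, so $u_2$ lies in the block containing $D$. Finally, $B-\{v,u_1,u_2\}$ is connected and contains the neighbor $u_3$ of $v$. So $u=u_1$ and $z=u_2$ give~(c).

\emph{Suppose that $|Z|\le2$ and $v$ has a neighbor in $D-Z$.} Then $D-Z$ is connected and $h$ is nonzero on it. If it is a clique, (b) holds. Otherwise~\eqref{eq:star} gives $u,z\in D-Z$ such that the move at $u$ leaves a nonzero field at $z$. The graph $D-\{u,z\}$ is connected and contains $Z$, and $v$ has a neighbor in a branch. So $B-\{u,z\}$ is connected, and (c) holds.

\emph{Suppose that $|Z|\le2$ and $v$ has no neighbor in $D-Z$.} Then $Z$ separates $D-Z$ from the rest of $B$, so $Z=\{a,b\}$. We output $a$ instead of $v$. The big block of $B-a$ is $D-a$, and we give it the nonzero field $-w_a$. Since $F(D-a,-w_a)=F(D)$, inequality~\eqref{eq:rho} gives
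\[
\pi(D-a,-w_a)=\rho(D,0)\le\rho(B,h)-1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:unweighted}
Lemma~\ref{lem:scheme} holds for unweighted graphs.
\end{lemma}
\begin{proof}
We show by induction that a block $B$ with $N$ vertices has a scheme of depth at most $\kappa(B)+4\log_{4/3}N+5$. This is clear for $N\le5$.

For $N\ge6$, start from $(B^0,h^0)=(B,0)$ and apply Lemma~\ref{lem:big} repeatedly, passing to the big block as long as (c) holds. Stop when (a) or (b) holds or the current block is a clique. Let $(B^j,h^j)$ be the pairs obtained, and let $v_j$ be the vertex deleted from $B^j$. Then
\[
0\le\pi(B^j,h^j)\le\kappa(B)+1-j .
\]
So the big blocks, including the two extra deletions in case (b), need depth at most $\kappa(B)+4$.

Any other block $D$ of $B^j-v_j$ appears at depth $j+1$ and has at most $3N/4$ vertices. It satisfies
\[
\kappa(D)\le\kappa(B^j-v_j)\le\kappa(B^j)+1\le\pi(B^j,h^j)+2\le\kappa(B)+3-j .
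\]
Applying the induction hypothesis to $D$ proves the bound. Each deletion removes an edge and distinct blocks share no edge, so Lemma~\ref{lem:big} is used at most $m$ times in total.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scheme}]
We construct a scheme of depth at most $\lambda(B,h)+O(\log n)$ for any block $B$ with a field $h$, and then take $h=0$. If $B$ is not uniform, Lemma~\ref{lem:move} gives a move of positive gain. By~\eqref{eq:gain}, each resulting block has $\lambda(B_i,g_i)\le\lambda(B,h)-1$, and we recurse.

Now let $B$ be uniform of weight $c$, and let $(v,\epsilon)$ be greedy. Let $\kappa_1$ be the value of $\kappa$ on the unweighted graph underlying $B-v$. We have $F(B,h)\ge\|h\|+F(B-v)$ and $\tau(B)=\tau(B-v)+c$. Therefore $\lambda(B,h)\ge c(\kappa_1-1)$, and so $\kappa_1\le\lambda(B,h)+1$. Delete $v$ and apply Lemma~\ref{lem:unweighted}, multiplying all fields by $c$ in the oracle queries.
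\end{proof}

\begin{lemma}\label{lem:dp}
Given a scheme of depth $t$ for $G$ and a field $h$, one can compute $F(G,h)$ and an optimal coloring in time $2^tn^{O(1)}$.
\end{lemma}
\begin{proof}
We may assume that $G$ is connected and $n\ge2$. Eliminate leaf-blocks as in Lemma~\ref{lem:split}, keeping a largest block $B_0$ until the end. This requires solving $B_0$ once and every other block twice. To solve a uniform clique, sort its vertices by field value and try each threshold, as in~\cite{CJM}. To solve any other block, try both colors of the vertex given by the scheme, and recurse.

Put $n_i=|B_i|-1$. Then $\sum_i n_i=n-1$, and $n_i\le(n-1)/2$ for $i\ne0$. Hence $n_0^2+2\sum_{i\ne0}n_i^2\le(n-1)^2$. By induction, the recursion has at most $2^t(n-1)^2$ leaves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
We describe a recursive procedure. It returns either a coloring of excess at least $k$, or an optimal coloring together with a scheme of depth at most $k+O(\log n)$. Colorings of blocks can be reversed so that they agree at cut-vertices, and then their excesses add. It therefore suffices to treat a block $B$, and we may assume $|B|\ge3$.

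Call an edge $uv$ \emph{removable} if $B-\{u,v\}$ is connected. Every vertex $u$ meets at least two removable edges. This is clear if $B-u$ is a block, and follows from~\eqref{eq:leaf} otherwise. Let $uv$ be a heaviest removable edge. A second removable edge at $u$ shows that
\[
\tau(B)\le\tau(B-\{u,v\})+2w(uv).
\]
Any coloring of $B-\{u,v\}$ can be extended by giving $u$ and $v$ opposite colors in the better of the two ways. This raises $f$ by at least $w(uv)$, so the excess does not fall.

Run the procedure on $B-\{u,v\}$. If it returns a coloring of excess at least $k$, extend that coloring. Otherwise it returns a scheme, which gives a scheme for $B$ whose depth is larger by at most two. By Lemma~\ref{lem:dp}, we now have an oracle for $B$ that runs in time $2^kn^{O(1)}$, and we compute an optimal coloring of $B$. If $\kappa(B)\ge k$ we return it. Otherwise we also return a fresh scheme from Lemma~\ref{lem:scheme}.

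There are at most $m$ recursive calls, so the total time is $2^kn^{O(1)}$. For the decision problem, first apply Theorem~\ref{thm:kernel}, whose proof does not use the present theorem.
\end{proof}

\section{Lower Bounds for Compression}

We prove Theorem~\ref{thm:lower} from two known results. For $P\in\{\pm1\}^{s\times s}$, let $\operatorname{opt}(P)$ be the maximum of $a^TPb$ over $a,b\in\{\pm1\}^s$. Deciding whether $\operatorname{opt}(P)\ge\theta$ is the Gale-Berlekamp switching problem, which is $\mathsf{NP}$-hard~\cite{RV}.

Let $d>0$ be real. Suppose that any $t$ instances with the same $s$ and $\theta$ can be mapped in polynomial time to one instance of a parameterized problem that expresses their OR and has parameter $t^{1/d}s^{O(1)}$. Then that problem has no compression of size $O(k^{d'})$ with $d'<d$, unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$~\cite[Theorem~6 of the arXiv version]{BJK}. It thus suffices to achieve parameter $t^{3/4+1/(4q)}s^{O(1)}$ for every fixed integer $q\ge1$.

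We may assume that $1\le\theta\le s^2$ and $t=r^2$ with $r\ge2$. Name the matrices $P_{ij}$, for $i,j\in[r]$. Replace each $P$ by $\left(\begin{smallmatrix}P&-P\\-P&P\end{smallmatrix}\right)$, and replace $s,\theta$ by $2s,4\theta$. The answers are unchanged, and each optimum is now attained by vectors whose entries sum to zero.

\paragraph{Choosing signs.}
Let $M$ be the $rs\times rs$ matrix with blocks $\epsilon_{ij}P_{ij}$, for independent random signs $\epsilon_{ij}$. Expand $\operatorname{tr}(MM^T)^q$ over closed walks of length $2q$ in $K_{r,r}$. A walk contributes to the expectation only if it uses each edge an even number of times, and then it visits at most $q+1$ vertices. So the expectation is $O(s^{2q}r^{q+1})$.

The expansion has polynomially many terms. By the method of conditional expectations, we find in polynomial time signs for which the spectral norm of $M$ is at most an integer $\Lambda=O(sr^{1/2+1/(2q)})$.

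\paragraph{Selecting a row and a column.}
For $i\in[r]$ and $a\in[s]$, introduce $\pm1$ variables $z_i,u_{ia},x_{ia},x'_{ia}$, and put $z_{r+1}=-z_1$. Define
\[
\alpha_{ia}=\frac{z_i-u_{ia}}2,\qquad \beta_{ia}=\frac{u_{ia}-z_{i+1}}2,\qquad X_{ia}=\frac{x_{ia}+x'_{ia}}2,
\]
\[
\Pi=\sum_{i,a}\Bigl(\alpha_{ia}^2+\beta_{ia}^2+(X_{ia}-\alpha_{ia}+\beta_{ia})^2\Bigr)-s .
\]
Some $i$ has $z_i\ne z_{i+1}$, and for this $i$ we have $\alpha_{ia}^2+\beta_{ia}^2=1$ for all $a$. So $\Pi$ is a non-negative integer. If $\Pi=0$, then $X$ has entries $\pm1$ in block $i$ and is zero elsewhere. Conversely, every such $X$ occurs with $\Pi=0$: let $z$ change sign only at $i$, and use $u_{ia}$ to set the sign of $\alpha_{ia}-\beta_{ia}$. In all cases, Cauchy-Schwarz gives $\|X\|_2^2\le3(\Pi+s)$.

A second copy of this construction, with variables $y_{jb},y'_{jb}$ in place of $x_{ia},x'_{ia}$, defines $Y$ and $\Pi'$.

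\paragraph{The graph.}
Create a vertex for each variable. Let the vertices $x_{ia},x'_{ia}$ form one clique and the vertices $y_{jb},y'_{jb}$ another. Join both $x_{ia},x'_{ia}$ to both $y_{jb},y'_{jb}$ whenever $M_{ia,jb}=-1$. With $\xi=\sum X_{ia}$ and $\zeta=\sum Y_{jb}$, these edges contribute
\[
2rs-2(\xi^2+\xi\zeta+\zeta^2)+2X^TMY
\]
to $f$.

The polynomial $-12\Lambda s(\Pi+\Pi')$ is a sum of $O(\Lambda rs^2)$ terms, each equal to $\pm1$ or to $\pm vv'$ for distinct variables $v,v'$. For each term $+vv'$, join $v$ and $v'$ by a new path of length two. For each term $-vv'$, use a new path of length three. With their inner vertices colored optimally, these paths contribute $1+vv'$ and $2-vv'$, respectively. If the graph is disconnected, identify one vertex from each component; this does not change $F$.

We obtain a connected simple graph $G$ and an integer $\Gamma=O(\Lambda rs^2)$ with $F(G)=\Gamma+\max\Phi$, where
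\[
\Phi=2X^TMY-2(\xi^2+\xi\zeta+\zeta^2)-12\Lambda s(\Pi+\Pi').
\]
If $\Pi+\Pi'\ge1$, then $2X^TMY\le3\Lambda(\Pi+\Pi'+2s)\le9\Lambda s(\Pi+\Pi')$, so $\Phi<0$. If $\Pi=\Pi'=0$, then $X$ and $Y$ select blocks $i$ and $j$, and $\Phi\le2\operatorname{opt}(P_{ij})$. For every $i$ and $j$, vectors with sum zero attain equality.

Hence some input is a ``yes''-instance if and only if $\kappa(G)\ge k$, where $k=\max\{0,\,2\Gamma+4\theta-|G|+1\}$. Since $k=O(s^3t^{3/4+1/(4q)})$, Theorem~\ref{thm:lower} follows.\qed

\section{Linear Kernel for Max-Cut above the Poljak-Turz\'ik Bound}

This section proves Theorem~\ref{thm:kernel}. A \emph{twin set of weight $c$} is a uniform clique $Q$ of weight $c$ such that the vectors $w_v$, for $v\in Q$, agree outside $Q$. Its \emph{outer weight} is $\sum_{u\notin Q}w(uv)$, for any $v\in Q$. We use three rules.

\rulebox{1}{A leaf-block is a uniform clique of weight $c$ and odd order at least three.}{Delete all its vertices but one, keeping the cut-vertex if there is one.}
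\rulebox{2}{A twin set $Q$ of weight $c$ has $|Q|\ge3$ and outer weight at most $c(|Q|-1)$.}{Delete two vertices of $Q$.}
\rulebox{3}{Two uniform triangles $upv$ and $vp'u'$, the first of weight $c$, share only $v$. The vertices $p,p'$ have degree two, $v$ has degree four, and $u,u'$ are not adjacent.}{Contract the triangle $upv$ to a single vertex.}

If a rule turns $G$ into a graph $G'$ with $j$ fewer vertices, the new parameter is $k'=k-cj+\tau(G)-\tau(G')$. When $k'\le0$, or whenever we recognize a ``yes''-instance below, we output a trivial ``yes''-instance.

Lemma~\ref{lem:valid} shows that the rules are correct. Lemmas~\ref{lem:skeleton}--\ref{lem:structure} show that all but $O(\kappa(G))$ vertices lie in twin sets or in chains of cliques. Lemma~\ref{lem:size} bounds these parts in a reduced graph. The objects in these lemmas serve only the analysis and are never computed.

\begin{lemma}\label{lem:valid}
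Each rule preserves connectivity and satisfies $2F(G)=2F(G')+cj$ and $\tau(G)\le\tau(G')+cj$. Hence $(G',k')$ is equivalent to $(G,k)$, and $k'\le k$.
\end{lemma}
\begin{proof}
Connectivity is clear, and a spanning tree of $G'$ extends to one of $G$ by $j$ edges of weight $c$. It remains to compute $F$. For Rule~1, use additivity over blocks.

For Rule~2, if $Q$ is monochromatic, then recoloring one of its vertices does not decrease $f$. By symmetry, some optimal coloring therefore gives the two deleted vertices opposite colors. Their edges then contribute exactly $c$, whatever the other colors are.

For Rule~3, with $p$ and $p'$ colored optimally, each triangle contributes its edge weight regardless of the colors of $u,v,u'$. The same holds for the remaining triangle in $G'$.
\end{proof}

In the next lemmas $G$ is connected, $|G|\ge2$, and $\kappa=\kappa(G)$.

\begin{lemma}\label{lem:skeleton}
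Suppose that Rule~1 does not apply. Then $\kappa\ge1$, and there are a set $S$ of at most $2\kappa$ vertices and a connected spanning subgraph $T$ of $G$ with the following properties. Every edge of $G$ outside $T$ meets $S$. Every block of $T$ is a uniform clique. At most $9\kappa$ blocks of $T$ have even order, and at most $9\kappa$ are leaf-blocks.
\end{lemma}
\begin{proof}
Start with $T=G$ and the zero field on each block. While some block $B$ of $T$ is not a uniform clique, make a move $(v,\epsilon)$ on it, chosen as described below. Put $v$ into $S$, and delete from $T$ all edges from $v$ to $B-v$ except one. We call that edge a \emph{connector}. By~\eqref{eq:gain},
\begin{equation}\label{eq:budget}
\sum_{\text{moves}}\sigma+\sum_{\text{final blocks}}\lambda\le\kappa,
\end{equation}
where the second sum omits the connectors.

Let $h$ be the field on $B$. If $B$ is uniform and $h$ is constant, take a greedy move $(v,\epsilon_0)$ in which $v$ has a non-neighbor in $B$. Otherwise take a greedy move $(v,\epsilon_0)$ of positive gain. Let $B-v$ have $\ell$ leaf-blocks, and choose private neighbors $u_1,\dots,u_\ell$ of $v$ in them. Put
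\[
\alpha(\epsilon)=2\epsilon h_v-\|h\|-\mu_v+\sum_{i=1}^\ell|h_{u_i}-\epsilon w(u_iv)|.
\]
As in~\eqref{eq:greedy}, $\alpha(\epsilon_0)\ge0$. The triangle inequality gives $3\alpha(\epsilon_0)+\alpha(-\epsilon_0)\ge2(\ell-2)\mu_v$. We use $\epsilon=\epsilon_0$ if $\ell\le2$, and otherwise a sign with $\alpha(\epsilon)\ge(\ell-2)/2$. If $p$ non-leaf blocks of $B-v$ receive a nonzero field, then $\sigma\ge\alpha(\epsilon)+p$. So
\begin{equation}\label{eq:count}
\sigma\ge0\qquad\text{and}\qquad\ell+p\le2\sigma+2 .
\end{equation}

Consider a move with $\sigma=0$. Then $\ell\le2$, the block $B$ is uniform of some weight $c$, and $h$ is constant. Write $H=\|h\|$. The field $g$ equals $\epsilon(H-c)$ at neighbors of $v$ and $\epsilon H$ at non-neighbors, so it is not constant. Also $\sum_i\|g_i\|=c-H$. If $\ell=2$, this sum is at least $2|c-H|$, which forces $g=0$, a contradiction. So $B-v$ is a single block with a non-constant field. Either it is a final block, with $\lambda\ge1$ by Lemma~\ref{lem:move}, or the move made on it has positive gain. By~\eqref{eq:budget}, the number $q$ of moves is therefore at most $2\kappa$.

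Applied to a single block, this shows that only odd uniform cliques have $\kappa=0$. So $\kappa\ge1$, and $G$ has at most $\kappa$ leaf-blocks. A move adds at most $\ell+1$ leaf-blocks. By~\eqref{eq:budget} and~\eqref{eq:count}, $T$ has at most $3\kappa+3q\le9\kappa$ of them.

Finally, there are $q$ connectors. By~\eqref{eq:count}, at most $2\kappa+2q$ final blocks have a nonzero field. Every other even block has $\lambda\ge1$. So there are at most $3\kappa+3q\le9\kappa$ even blocks.
\end{proof}

A \emph{piece} is a vertex set with a coloring, regarded as a vector in $\{0,\pm1\}^{V(G)}$. Its \emph{value} is the value of $f$ on the subgraph it induces. Given a partition of $V(G)$ into pieces, reverse each piece independently with probability $1/2$. The expectation of $f$ is then the sum of the values.

Consider a rooted spanning forest in which siblings are never adjacent in $G$, such as a depth-first search forest. The \emph{star} of $z$ is the piece that is $1$ at $z$ and $-1$ at its children. For $j\in\{0,1\}$, let $\mathcal P_j$ be the partition into the stars of the vertices whose depth is $j$ modulo $2$; in $\mathcal P_1$ we add the roots as singletons. As in~\cite{GY}, the values in $\mathcal P_0$ and $\mathcal P_1$ add up to the weight of the forest.

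\begin{lemma}\label{lem:test}
Let $y_1,\dots,y_t$ be disjoint pieces of total value $\nu$, and let $R$ be the set of remaining vertices. Let $A$ be the weighted adjacency matrix. Suppose that $\tau(G)\le\tau(G[R])+2\nu$, that $y_i^TAy_{i'}=0$ for $i\ne i'$, and that each $Ay_i$ is nonzero on $R$. Then $t\le\kappa$.
\end{lemma}
\begin{proof}
Take $\mathcal P_0,\mathcal P_1$ from a depth-first search forest of $G[R]$, and let $x^0,x^1$ be the corresponding random colorings of $R$. Let $b_i$ be the restriction of $Ay_i$ to $R$. The stars form a triangular basis of $\mathbb R^R$, so $b_i$ has a nonzero integer product with some star. Hence $\mathbb E|b_i^Tx^0|+\mathbb E|b_i^Tx^1|\ge1$.

Extend $x^j$ by the better of $\pm y_i$ for each $i$. This gives $F(G)\ge\mathbb Ef(x^j)+\nu+\sum_i\mathbb E|b_i^Tx^j|$. Adding the two inequalities yields $2F(G)\ge\tau(G[R])+2\nu+t\ge\tau(G)+t$.
\end{proof}

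A \emph{chain} consists of odd uniform cliques $B_1,\dots,B_q$, with $q\ge2$, and distinct vertices $u_0,\dots,u_q$ with $u_{i-1},u_i\in B_i$. We require that $B_i\cap B_{i+1}=\{u_i\}$ and that the cliques are otherwise disjoint. The \emph{interior} is $\bigcup_iB_i\setminus\{u_0,u_q\}$, and every edge of $G$ that meets the interior must lie in some $B_i$.

\begin{lemma}\label{lem:structure}
Suppose that Rule~1 does not apply. Then $V(G)$ can be partitioned into a set $R$ of $O(\kappa)$ vertices, the interiors of $O(\kappa)$ chains, and $O(\kappa)$ twin sets whose outside neighbors all lie in $R$.
\end{lemma}
\begin{proof}
Take $S$ and $T$ from Lemma~\ref{lem:skeleton}. Blocks, cut-vertices and private vertices now refer to $T$. Call a block \emph{ordinary} if it is odd, avoids $S$, and has exactly two cut-vertices, each lying in exactly two blocks. The tree of blocks and cut-vertices has $O(\kappa)$ leaves, so its nodes of degree at least three have total degree $O(\kappa)$. Hence only $O(\kappa)$ blocks are not ordinary, and the ordinary ones form $O(\kappa)$ runs of consecutive blocks.

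A \emph{window} consists of four consecutive ordinary blocks $B_1,\dots,B_4$, with cut-vertices $u_0,\dots,u_4$. It is \emph{clean} if neither $u_2$ nor any private vertex of $B_2$ or $B_3$ has a neighbor in $S$. Let $X=\bigcup_iB_i\setminus\{u_0,u_4\}$. The cliques $B_1-u_0$ and $B_4-u_4$ are even, so $2F(G[X])=\sum_i\tau(B_i)$.

Suppose that a vertex $v$ witnesses that the window is not clean. Choose an optimal coloring of $G[X]$ in which $v$ has the majority color in each block containing it. Recoloring $v$ gives a second optimal coloring. For one of these two pieces $y$, the vector $Ay$ is nonzero on $S$.

Windows with no common block give non-adjacent pieces. Spanning trees of their blocks, together with a spanning forest on the vertices outside the pieces, connect $G$. So Lemma~\ref{lem:test} applies to any such family. The windows split into four such families, and thus at most $4\kappa$ windows are not clean.

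Cut the runs between any two consecutive blocks that are not the middle of a clean window. This leaves $O(\kappa)$ segments, each of which is a single block or a chain. Hence $O(\kappa)$ blocks lie outside the chains, and $O(\kappa)$ cut-vertices lie outside their interiors. Put these cut-vertices and $S$ into $R$.

In each block $B$ outside the chains, consider the private vertices not in $S$. As long as two of them have different weights to some vertex of $S$, remove them as an oppositely colored pair. The vertices left over form a twin set. If a pair is removed, then $B$ contains a cut-vertex or a vertex of $S$, so the pair can be attached to a spanning forest by two edges of $B$. Two pairs $y,y'$ satisfy $y^TAy'=0$, whether or not they lie in the same block. By Lemma~\ref{lem:test} there are at most $\kappa$ pairs, and we add them to $R$.
\end{proof}

\begin{lemma}\label{lem:size}
If none of Rules~1--3 applies, then $|G|=O(\kappa)$.
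\end{lemma}
\begin{proof}
Take the partition from Lemma~\ref{lem:structure}. It has no chain: Rule~2 would apply to a clique of order at least five in the chain, and Rule~3 to two consecutive triangles. For Rule~3, note that the outer vertices of the triangles avoid $S$ and are not adjacent in $T$, so they are not adjacent in $G$.

If $R=\emptyset$, then $G$ is a twin set and $|G|\le2$. So let $R\ne\emptyset$. Let the twin sets be $Q_1,\dots,Q_r$, where $Q_i$ has $n_i$ vertices, weight $c_i$, outer weight $W_i$ and $d_i\ge1$ neighbors in $R$. Call $Q_i$ \emph{large} if $n_i\ge3d_i$. From each large $Q_i$ set aside $d_i$ pairs of vertices. The remaining graph $G^-$ is connected.

We grow a spanning tree of $G^-$ from a root in $R$. Discovered vertices are processed one at a time, with priority for those in $R$. The children of the processed vertex form a maximal independent set among its undiscovered neighbors, chosen as follows.
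\begin{itemize}
\item A vertex of $R$ takes a child from each adjacent $Q_i$ that still has an undiscovered vertex.
\item A vertex of $Q_i$ that has an undiscovered neighbor in $R$ takes its children from $R$.
\end{itemize}
Both choices are possible, because distinct twin sets are not adjacent and a neighbor of $Q_i$ is adjacent to all of $Q_i$. By maximality, an undiscovered vertex with a discovered neighbor always has a discovered neighbor that is not yet processed. So the tree spans $G^-$.

A vertex of $Q_i$ gets a parent in $Q_i$ only after all $d_i$ neighbors of $Q_i$ have been processed, and by then each of them has taken a child in $Q_i$. So at least $\min\{n_i,d_i\}$ vertices of $Q_i$ have a parent in $R$. If $Q_i$ is large, each of its neighbors has a child in it.

Form $\mathcal P_0$ and $\mathcal P_1$ from this tree, and add each pair set aside to both, colored oppositely. The values in the two partitions sum to at least $\tau(G)$. Consequently no modification of the partitions can raise this sum by more than $\kappa$. We consider two separate modifications.

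First, the tree has at least $\sum_{z\in R}(\#\text{children of }z-1)\ge\sum_i\min\{n_i,d_i\}-|R|$ leaves. Two leaves in the same $Q_i$ whose depths have the same parity are singletons of the same partition. Merging them into an oppositely colored pair gains $c_i\ge1$. All but $|R|+2r$ leaves can be paired in this way, so
\[
\sum_i\min\{n_i,d_i\}\le2\kappa+2|R|+2r .
\]

Second, let $Q_i$ be large, and let $z$ be a neighbor of $Q_i$ with child $v\in Q_i$. In the partition that contains the star of $z$, move one of the pairs set aside from $Q_i$ into this star, giving both vertices the color of $v$. Like $v$, they are not adjacent to the other children of $z$, nor to pairs from other twin sets. The star gains $2w(zv)-3c_i$, and the value $c_i$ of the pair is lost. Do this for all such $i$ and $z$. Since Rule~2 does not apply, $W_i>c_i(n_i-1)$, and so
\[
\kappa\ge\sum_{Q_i\text{ large}}(2W_i-4c_id_i)\ge2\sum_{Q_i\text{ large}}(n_i-1-2d_i).
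\]
Together these give $\sum_in_i\le3\sum_i\min\{n_i,d_i\}+r+\kappa/2=O(\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Apply the rules exhaustively. By Lemma~\ref{lem:size}, either we recognize a ``yes''-instance or $n=O(k)$ vertices remain. We still have to bound the weights, the running time and the encoding length.

\smallskip\noindent{\bf Weights.}
If two adjacent edges of a block differ in weight by at least $k$, then the answer is ``yes'' by Lemma~\ref{lem:move}. Otherwise write the weights of a block $B$ as $c+w'(e)$, where $c$ is the least one. Then $0\le w'(e)\le nk$, so the total of $w'$ is at most $K=n^3k$.

Let $B_0$ be the unweighted graph underlying $B$, and regard $c$ as a variable. For $c\ge K$, some optimal coloring of $B$ is optimal for $B_0$. Therefore $\kappa(B)=c\,\kappa(B_0)+\gamma$, where $\gamma$ does not depend on $c$ and $|\gamma|\le3K$. If $c>4K$, we replace $c$ by $4K$. When $\kappa(B_0)=0$, this does not change $\kappa(B)$. Otherwise $\kappa(B)\ge k$ both before and after the change. All weights are now $O(k^4)$.

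\smallskip\noindent{\bf Running time.}
We precede the above by one pass of time $O(m+k)$, which reduces any ``no''-instance to $O(k^3)$ vertices. If more vertices remain we answer ``yes''. Everything after the pass then takes time $k^{O(1)}$.

First apply Rule~1 exhaustively, using the block decomposition. Lemma~\ref{lem:structure} now applies. As above, we may assume that the weights at each private vertex of $G$ differ by less than $k$.

For each private vertex $v$, take the row $w_v$ and put the median weight at $v$ in position $v$. Group equal rows. Two rows with the same support belong to adjacent vertices $u,v$, and their nonzero entries differ from $w(uv)$ by less than $k$. So these entries may be compared modulo $2k$, and radix sort finds the groups in time $O(m+k)$. Each group is a twin set, and we apply Rule~2 to it as often as possible.

A twin set of weight $c$ with $d$ outside neighbors and more than $d+1$ vertices lies within one group. Its outer weight is at most $d(c+k)$. So each twin set of Lemma~\ref{lem:structure} keeps $O(k^2)$ vertices. Likewise, each clique of a chain shrinks to a triangle.

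Finally, apply Rule~3 exhaustively at the places where $u$ has degree four. Each test or application takes constant time and calls for only a constant number of new tests. Each chain keeps $O(1)$ vertices, so $O(k^3)$ vertices remain in total. To update the parameter we need $\tau$ only before and after the pass, and it can be computed in linear time~\cite{FW}.

\smallskip\noindent{\bf Encoding.}
The rules keep unweighted graphs unweighted. Let $A$ be the adjacency matrix of the reduced graph $G'$. Charikar and Wirth~\cite{CW} proved that, for a symmetric $n\times n$ matrix with zero diagonal, the maximum of the quadratic form over unit vectors is at most $O(\log n)$ times its maximum over signs. We apply this to $-A$. By semidefinite duality, there is a diagonal matrix $D$ with $A+D\succeq0$ and trace $O(F(G')\log n)$.

We solve this semidefinite program approximately and round up. This gives such a matrix with positive integer entries $d_v$, at the cost of an additive $O(n)$ in its trace $U$. A ``no''-instance has $2F(G')<n+k$. So we may assume that $U=O(k\log k)$.

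Write $A+D$ as the Gram matrix of vectors $b_v$. Put $\Delta=\lceil k^{1/3}\rceil$, and call $v$ \emph{light} if $d_v\le\Delta$. Order the vertices with the light ones first. We store $k'$, all $d_v$, and the adjacency matrix of the at most $U/\Delta$ vertices that are not light.

For each vertex $v$, we encode its adjacencies to the earlier light vertices as follows. Start with $z=0$. While some earlier light vertex $u$ has $|\langle b_v-z,b_u\rangle|\ge1/2$, add $\pm b_u/(2\Delta)$ to $z$, with the sign of this inner product, and record $u$ and the sign. Each step lowers $\|b_v-z\|_2^2$ by at least $\frac1{2\Delta}-\frac1{4\Delta}$. So there are at most $4\Delta d_v$ steps.

At the end, $A_{uv}$ is the integer nearest to $\langle z,b_u\rangle$ for every earlier light $u$. The decoder computes this number from the record and the entries of $A+D$ among earlier light vertices, which it already knows. The encoder also needs only entries of $A+D$. The total length is
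\[
O\bigl(U\Delta\log k+(U/\Delta)^2\bigr)=O(k^{4/3}\log^2k).\qedhere
\]
\end{proof}

The conjecture in~\cite{CJM} can also be read with the weaker bound $w(G)/2+(n-1)/4$. The same rules give a kernel for that version, with $k'=k-(c-1)j$. Lemma~\ref{lem:size} still leaves $O(k)$ vertices, since $\kappa(G)\le2F(G)-(n-1)$. The weights are then $O(k)$, because $F(G)$ is at least the weight of any edge.

\section{Discussion and Open Problems}

We have solved {\sc Max-Cut} above the Poljak-Turz\'ik bound in time $2^kk^{O(1)}+O(m)$ and given it a kernel with linearly many vertices. For unweighted graphs we have shown that the optimal compression size is $k^{4/3+o(1)}$, unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$.

The best base of the exponential remains unknown. The Exponential Time Hypothesis excludes time $2^{o(k)}n^{O(1)}$~\cite{CJM}, but we can neither achieve nor rule out time $(2-\varepsilon)^kn^{O(1)}$.

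For weighted graphs above~\eqref{eq:pt}, our kernel has $O(k^2\log k)$ bits, and we do not know whether the exponent $4/3$ can be reached there. Finally, our bound for unweighted graphs concerns an encoding of the kernel, which may itself be dense. Is there a kernel with $k^{4/3+o(1)}$ edges?

\end{document}
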